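\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[letterpaper, margin = 1 in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{The Bley--Thomas Estimates on Functional Integrals\\ without Stochastic Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the upper bounds of Bley and Thomas on functional integrals $E[\exp(\mathcal{A}_T)]$, where the action $\mathcal{A}_T$ describes a Brownian particle attracted by a potential $|x|^{-\theta}$, $0<\theta<2$, to a fixed center, to its own past, or to the past of a second particle. We obtain all three bounds with their original constants, for all times and in all dimensions $d\geq 2$. The bound for a fixed center follows from a Hardy inequality for the Gaussian measure, and it turns out to require no monotonicity of the coupling function. The bound for the self-interaction, which covers the optical polaron, is then a consequence of Jensen's inequality: after discretization, that action is an average of sums of independent fixed-center actions. No stochastic integrals, martingales, or Malliavin derivatives are used.
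\end{abstract}

\section{Introduction}

The purpose of this article is to give a short proof of the estimates of Bley and Thomas \cite[Theorems 2.1--2.3]{BT} on the expectations
\begin{equation}\label{intro.eq}
E\left[\exp\left(\int_0^T\frac{f(t)}{|X_t|^{\theta}}\,dt\right)\right]
\qquad\text{and}\qquad
E\left[\exp\left(\int_0^T\!\!\!\int_0^t\frac{f(t-s)}{|X_t-X_s|^{\theta}}\,ds\,dt\right)\right],
\end{equation}
and on the analogue of the second for two independent particles. Here $X$ is $d$-dimensional Brownian motion. The first expectation is the Feynman-Kac integral for a Schr\"odinger operator with time-dependent coupling. The second arises when a particle is coupled to a quantized Bose field and the field is integrated out. The estimates are explicit and hold for every $T$. In the models of interest their logarithms grow linearly in $T$, so that they bound ground state energies from below. They give the exact value $-\alpha^2/2$ for hydrogen, and they give $-\alpha-\alpha^2/4$ for Feynman's polaron integral \cite{RF}, which improves a bound of Lieb and Yamazaki \cite{LY}.

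Bley and Thomas write each action in \eqref{intro.eq} as its mean plus a stochastic integral, compute the integrand with the Clark-Ocone formula, and apply an exponential martingale estimate. Stochastic integrals had been used for related purposes by Nelson \cite{N1} and by Gubinelli, Hiroshima and L\H{o}rinczi \cite{GHL}. Bley \cite{B} subsequently used the estimates to bound the energy of the renormalized Nelson model, a bound since improved by Matte and M{\o}ller \cite{MM}. We know of no earlier proof of the estimates themselves, with their constants, by a method other than that of \cite{BT}.

Our strategy has two steps. For the first expectation in \eqref{intro.eq}, let $v(t,x)$ solve the backward Feynman-Kac equation. The quantity $E[v(t,X_t)^2]$ equals the square of the functional integral at $t=0$, and it equals $1$ at $t=T$. A Hardy inequality, proved by one integration by parts, bounds its logarithmic derivative. The inequality is applied at each time separately, so $f$ need not be monotone.

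For the second expectation, we cut $[0,T]$ into intervals at random times, and on each interval we let the particle be attracted only to the point where it began that interval. The intervals contribute independent actions of the first kind. The cuts can be chosen so that their average reproduces a Riemann sum for the self-interaction, and Jensen's inequality finishes the proof. In short, the polaron bound is the hydrogen bound, averaged.

Several ingredients are borrowed. Differentiating the $L^2$-norm of a Feynman-Kac evolution is a standard device; see Kipnis and Landim \cite[Appendix 1]{KL}, Wu \cite{W}, and, for reference measures that vary in time, Eberle and Marinelli \cite{EM}. It is combined with estimates on the Poisson equation in \cite{GLWY, GGW}, and our Hardy lemma is in that spirit. Gaussian Hardy inequalities for the inverse-square potential are well known; see \cite{CGRT} and the references there. The idea of bounding an exponential moment by writing a dependent sum as an average of independent sums is Hoeffding's \cite[Section 5]{H}. From \cite{BT} we retain the two uses of Young's inequality, the Gaussian expansion in the appendix, and the reduction of two particles to one, which originates in \cite{FLST}. The contribution here is the particular Hardy inequality \eqref{hardy.eq} and the reduction of the self-interaction to a fixed center with no loss in the constants.

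Section 2 states the theorems, and section 3 records what they give for three models. Section 4.1 contains the lemmas, 4.2 the proofs, and 4.3 a comparison with the martingale method. The appendix shows that the fixed-center expectation is largest when the particle starts at the center.

\section{Theorems}

Throughout, $d\geq 2$ is an integer, $0<\theta<2$, $0<T<\infty$, and $f$ is a non-negative measurable function on $[0,T]$. (For $T=0$ there is nothing to prove.) Under $E^{x,y}$, the processes $X$ and $Y$ are independent standard Brownian motions in $\mathbb{R}^d$ starting at $x$ and $y$. We write $E^x$ if only $X$ is involved, and $E=E^0$. The non-increasing envelope of $f$ is $f_*(t)=\esssup_{t\leq s\leq T}f(s)$, with $f_*(T)=0$; it satisfies $f\leq f_*$ almost everywhere.

We set $q=2/(2-\theta)$. The coefficients are those of \cite{BT}, regrouped:
\begin{align}
A_\theta&=\frac{2-\theta}{2}\left(\frac{4\theta}{(d-\theta)^2}\right)^{\theta/(2-\theta)},
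&B_\theta&=\frac{\theta\,\Gamma[(d-\theta)/2]}{2^{\theta/2}\,\Gamma(d/2)},\\
C_\theta&=\frac{2-\theta}{2}\left(\frac{4\theta}{(d-1)^2}\right)^{\theta/(2-\theta)},
&D_\theta&=\theta B_1\left(\frac{(d-1)^2}{4\theta}\right)^{(1-\theta)/(2-\theta)}.
\end{align}
Integration in polar coordinates gives
\begin{equation}\label{mean.eq}
\theta E\left[|X_t|^{-\theta}\right]=B_\theta\,t^{-\theta/2}.
\end{equation}
The bounds for $\theta\leq 1$ are expressed through the function
\begin{equation}
\Phi_\theta(M_1,M_2,M_3)=C_\theta M_1^{(2-2\theta)/(2-\theta)}M_2^{\theta/(2-\theta)}+D_\theta\left(M_1/M_2\right)^{(1-\theta)/(2-\theta)}M_3.
\end{equation}
We read $\Phi_\theta$ as $+\infty$ if some $M_i$ is infinite, and as $0$ if $M_2=0$, which below happens only when $f=0$ almost everywhere. The assertions are trivial in these two cases.

\begin{theorem}\label{Theorem1}
Let $\mathcal{A}_T=\int_0^T f(t)|X_t|^{-\theta}\,dt$. Then $E^x[e^{\mathcal{A}_T}]$ is maximal at $x=0$. If $1\leq\theta<2$,
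\begin{equation}\label{bound1.eq}
\ln E\left[e^{\mathcal{A}_T}\right]\leq A_\theta\int_0^T f(t)^q\,dt+B_\theta\int_0^T\frac{f(t)}{t^{\theta/2}}\,dt,
\end{equation}
and if $0<\theta\leq 1$,
\begin{equation}\label{bound1b.eq}
\ln E\left[e^{\mathcal{A}_T}\right]\leq\Phi_\theta\left(\int_0^T f(t)\,dt,\ \int_0^T f(t)^2\,dt,\ \int_0^T\frac{f(t)}{t^{1/2}}\,dt\right).
\end{equation}
\end{theorem}

\begin{theorem}\label{Theorem2}
Let $\mathcal{A}_T=\int_0^T\!\int_0^t f(t-s)|X_t-X_s|^{-\theta}\,ds\,dt$, and set
\[
F(t)=\int_0^t f_*(s)\,ds,\qquad H_\theta(t)=\int_0^t\frac{f_*(s)}{s^{\theta/2}}\,ds.
\]
If $1\leq\theta<2$,
\begin{equation}\label{bound2.eq}
\ln E\left[e^{\mathcal{A}_T}\right]\leq A_\theta\int_0^T F(t)^q\,dt+B_\theta\int_0^T H_\theta(t)\,dt,
\end{equation}
and if $0<\theta\leq 1$,
\begin{equation}\label{bound2b.eq}
\ln E\left[e^{\mathcal{A}_T}\right]\leq\Phi_\theta\left(\int_0^T F(t)\,dt,\ \int_0^T F(t)^2\,dt,\ \int_0^T H_1(t)\,dt\right).
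\end{equation}
\end{theorem}

\begin{theorem}\label{Theorem3}
Let $\mathcal{A}_T=\int_0^T\!\int_0^t f(t-s)|X_t-Y_s|^{-\theta}\,ds\,dt$, and set $a=2^{-\theta/2}\int_0^T f(t)\,dt$. For all $x,y\in\mathbb{R}^d$,
\begin{equation}\label{bound3.eq}
\ln E^{x,y}\left[e^{\mathcal{A}_T}\right]\leq
\begin{cases}
A_\theta\,a^q\,T+(1-\theta/2)^{-1}B_\theta\,a\,T^{1-\theta/2}&\text{if }1\leq\theta<2,\\[3pt]
C_\theta\,a^q\,T+2D_\theta\,a^{1/(2-\theta)}\,T^{1/2}&\text{if }0<\theta\leq 1.
\end{cases}
\end{equation}
\end{theorem}

Theorems \ref{Theorem2} and \ref{Theorem3} are Theorems 2.2 and 2.3 of \cite{BT}. Theorem 2.1 of \cite{BT} has $f_*$ in place of $f$ on the right sides of \eqref{bound1.eq} and \eqref{bound1b.eq}. Since $f\leq f_*$ almost everywhere, it follows by applying Theorem \ref{Theorem1} to $f_*$.

\section{Applications}

In this section $d=3$, so that $A_1=1/2$ and $B_1=\sqrt{2/\pi}$. Apart from the case of non-monotone coupling, these consequences are due to Bley and Thomas.

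\subsection{The hydrogen atom}
For a nuclear charge $f(t)\geq0$ with arbitrary time dependence, Theorem \ref{Theorem1} reads
\begin{equation}
\ln E\left[\exp\left(\int_0^T\frac{f(t)}{|X_t|}\,dt\right)\right]\leq\frac12\int_0^T f(t)^2\,dt+\sqrt{\frac{2}{\pi}}\int_0^T\frac{f(t)}{t^{1/2}}\,dt.
\end{equation}
For $f=\alpha$, the coefficient of $T$ is the exact binding energy $\alpha^2/2$. The bound is also finite for couplings such as $f(t)=(T-t)^{-1/4}$, whose envelope $f_*$ is infinite on $[0,T)$.

\subsection{The polaron model}
Feynman's action \cite{RF} is that of Theorem \ref{Theorem2} with $\theta=1$ and $f(t)=\alpha e^{-t}/\sqrt2$. Here $F\leq\alpha/\sqrt2$ and $H_1\leq\alpha\sqrt{\pi/2}$, so $\ln E[e^{\mathcal{A}_T}]\leq(\alpha+\alpha^2/4)T$. The ground state energy is therefore at least $-\alpha-\alpha^2/4$.

\subsection{The Nelson model}
The analysis of the Nelson model in \cite{GHL, B} leads to the action of Theorem \ref{Theorem2} with $1<\theta<2$ and $f=\gamma1_{[0,\tau]}$. The theorem supplies the log-linear bound needed there,
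\begin{equation}
\ln E\left[e^{\mathcal{A}_T}\right]\leq\left(A_\theta(\gamma\tau)^q+qB_\theta\,\gamma\,\tau^{1/q}\right)T.
\end{equation}

\section{Proof of the theorems}

We will use Young's inequality in the form
\begin{equation}\label{young.eq}
y^\beta\leq 1-\beta+\beta y,\qquad y>0,\quad 0\leq\beta\leq1.
\end{equation}

\subsection{Principal lemmas}

The first lemma controls the singularity of the potential.

\begin{lemma}[Hardy Lemma]
Let $1\leq\theta<2$, $t>0$ and $a\geq0$, and write $\langle g\rangle_t=E[g(X_t)]$. If $v:\mathbb{R}^d\to\mathbb{R}$ is $C^1$, with $v$ and $\nabla v$ bounded, then
\begin{equation}\label{hardy.eq}
a\left\langle|x|^{-\theta}v^2\right\rangle_t\leq\frac12\left\langle|\nabla v|^2\right\rangle_t+\left(A_\theta a^q+B_\theta\,a\,t^{-\theta/2}\right)\left\langle v^2\right\rangle_t.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $a>0$. Write $r=|x|$ and $m=\langle r^{-\theta}\rangle_t$, let $w(r)=r^{d-1}e^{-r^2/(2t)}$ be the radial Gaussian weight, and set
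\[
b(r)=\int_0^r(\rho^{-\theta}-m)\,w(\rho)\,d\rho,\qquad c(r)=\frac{r^{1-\theta}w(r)}{d-\theta}.
\]
Both functions vanish at $0$ and at $\infty$. Each of the derivatives
\[
b'=\left(r^{-\theta}-m\right)w,\qquad (c-b)'=\left(m-\frac{r^{2-\theta}}{(d-\theta)t}\right)w
\]
changes sign once, from positive to negative. Hence $0\leq b\leq c$. Along any ray from the origin, therefore,
\[
\int_0^\infty(r^{-\theta}-m)\,v^2\,w\,dr=-2\int_0^\infty b\,v\,\partial_r v\,dr\leq\frac{2}{d-\theta}\int_0^\infty r^{1-\theta}|v||\nabla v|\,w\,dr.
\]
We integrate over directions and multiply by $\theta a$, obtaining
\begin{equation}\label{parts.eq}
\theta a\left\langle(r^{-\theta}-m)v^2\right\rangle_t\leq\frac{2\theta a}{d-\theta}\left\langle r^{1-\theta}|v||\nabla v|\right\rangle_t\leq\frac12\left\langle|\nabla v|^2\right\rangle_t+\frac{2\theta^2a^2}{(d-\theta)^2}\left\langle r^{2-2\theta}v^2\right\rangle_t.
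\end{equation}
Define $\ell$ by $\ell^{2-\theta}=4\theta a/(d-\theta)^2$. By \eqref{young.eq} with $y=(\ell r)^{-\theta}$ and $\beta=(2\theta-2)/\theta$,
\[
\frac{2\theta^2a^2}{(d-\theta)^2}\,r^{2-2\theta}=\frac{\theta a\ell^\theta}{2}(\ell r)^{2-2\theta}\leq\frac{2-\theta}{2}\,a\ell^\theta+(\theta-1)ar^{-\theta}=A_\theta a^q+(\theta-1)ar^{-\theta}.
\]
Insert this in \eqref{parts.eq} and subtract $(\theta-1)a\langle r^{-\theta}v^2\rangle_t$, which is finite because $v$ is bounded. Since $\theta m=B_\theta t^{-\theta/2}$ by \eqref{mean.eq}, the result is \eqref{hardy.eq}.
\end{proof}

The second lemma will produce the random cuts of the time axis. Its keep-or-replace rule is familiar from sequential sampling \cite{C}.

\begin{lemma}[Restart Lemma]
For $1\leq k\leq n$, let $\pi_k$ be a probability distribution on $\{0,\dots,k-1\}$, and suppose that $\pi_{k+1}(j)\leq\pi_k(j)$ whenever $j<k<n$. Then there are random variables $J_1,\dots,J_n$ such that $J_k$ has law $\pi_k$, and $J_{k+1}\in\{J_k,k\}$ for $k<n$.
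\end{lemma}

\begin{proof}
Let $J_1=0$. Given $J_k=j$, put $J_{k+1}=j$ with probability $\pi_{k+1}(j)/\pi_k(j)$, and $J_{k+1}=k$ otherwise. By induction, $P(J_{k+1}=j)=\pi_{k+1}(j)$ for all $j<k$, and hence also for the remaining value $j=k$.
\end{proof}

The last lemma is the passage from $\theta=1$ to $\theta<1$, as in \cite{BT}.

\begin{lemma}[Comparison Lemma]
Let $\mu$ be a deterministic measure of total mass $M_1$, let $Z$ be a jointly measurable random $\mathbb{R}^d$-valued function on the underlying space, and put $\mathcal{A}^{(\theta)}=\int|Z|^{-\theta}d\mu$. Suppose that $M_1,M_2,M_3\in(0,\infty)$ and that
\[
\ln E\left[\exp\left(\varepsilon\mathcal{A}^{(1)}\right)\right]\leq\varepsilon^2A_1M_2+\varepsilon B_1M_3\qquad\text{for all }\varepsilon>0.
\]
Then $\ln E[\exp(\mathcal{A}^{(\theta)})]\leq\Phi_\theta(M_1,M_2,M_3)$ for $0<\theta\leq1$.
\end{lemma}

\begin{proof}
Define $\ell$ by $\ell^{2-\theta}=2\theta A_1M_2/M_1$, and let $\varepsilon=\theta\ell^{\theta-1}$. By \eqref{young.eq} with $y=(\ell|Z|)^{-1}$ and $\beta=\theta$, we have $\mathcal{A}^{(\theta)}\leq(1-\theta)\ell^\theta M_1+\varepsilon\mathcal{A}^{(1)}$. Since $\varepsilon^2A_1M_2=\theta\ell^\theta M_1/2$,
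\[
\ln E\left[\exp\left(\mathcal{A}^{(\theta)}\right)\right]\leq\frac{2-\theta}{2}\,\ell^\theta M_1+\theta B_1\ell^{\theta-1}M_3.
\]
These are the two terms of $\Phi_\theta$, because $2\theta A_1=4\theta/(d-1)^2$.
\end{proof}

\subsection{Proofs of the theorems}

\subsubsection{Proof of Theorem \ref{Theorem1}}

Let $1\leq\theta<2$. Suppose first that $f\in C_c^\infty(0,T)$. For $\eta>0$, put
\[
V(t,x)=\frac{f(t)}{(|x|^2+\eta)^{\theta/2}},\qquad v(t,x)=E\left[\exp\left(\int_0^{T-t}V(t+s,x+X_s)\,ds\right)\right].
\]
The potential $V$ and its derivatives are bounded. Differentiation under the expectation shows that $v$, $\partial_tv$, $\nabla v$ and $\nabla^2v$ are bounded and continuous, and the Markov property gives the backward Feynman-Kac equation $\partial_tv+\frac12\Delta v+Vv=0$.

Consider $N(t)=\langle v(t,\cdot)^2\rangle_t$. This function is positive and continuous on $[0,T]$, with $N(0)=v(0,0)^2$ and $N(T)=1$. The density of $X_t$ solves the heat equation, so for $t>0$,
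\begin{equation}
N'(t)=\left\langle\left(\partial_t+\tfrac12\Delta\right)v^2\right\rangle_t=\left\langle|\nabla v|^2-2Vv^2\right\rangle_t\geq-2\left(A_\theta f(t)^q+B_\theta f(t)\,t^{-\theta/2}\right)N(t).
\end{equation}
The last step uses $V\leq f(t)|x|^{-\theta}$ and the Hardy Lemma with $a=f(t)$. Dividing by $2N$ and integrating, we find
\begin{equation}\label{smooth.eq}
\ln E\left[\exp\left(\int_0^T\frac{f(t)\,dt}{(|X_t|^2+\eta)^{\theta/2}}\right)\right]=\frac12\ln N(0)\leq A_\theta\int_0^Tf(t)^q\,dt+B_\theta\int_0^T\frac{f(t)}{t^{\theta/2}}\,dt.
\end{equation}

Now let $f$ be any function for which the right side of \eqref{bound1.eq} is finite. By cutting off near $0$ and $T$, mollifying, and passing to a subsequence, we get non-negative $f_n\in C_c^\infty(0,T)$ that converge to $f$ in $L^q(dt)$, in $L^1(t^{-\theta/2}dt)$, and almost everywhere. Apply \eqref{smooth.eq} to $f_n$ with $\eta=1/n$. Fatou's lemma, used for the time integral and then for the expectation, gives \eqref{bound1.eq}.

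The bound \eqref{bound1b.eq} follows from the case $\theta=1$ by the Comparison Lemma, with $d\mu=f(t)\,dt$ and $Z=X_t$. Maximality at $x=0$ is shown in the appendix. \qed

\begin{remark}
By \eqref{mean.eq}, the last term of \eqref{bound1.eq} is $\theta E[\mathcal{A}_T]$. For bounded $f$ the bound can thus be written
\begin{equation}\label{centered.eq}
E\left[\exp\left(\mathcal{A}_T-\theta E[\mathcal{A}_T]\right)\right]\leq\exp\left(A_\theta\int_0^Tf(t)^q\,dt\right).
\end{equation}
The exponent on the left is linear in the action, so this form is suited to averaging.
\end{remark}

\subsubsection{Proof of Theorem \ref{Theorem2}}

Replacing $f$ by $f_*$ can only increase the action, so we assume $f=f_*$. Let $1\leq\theta<2$. We may also assume $0<H_\theta(T)<\infty$. Otherwise either the action vanishes or, $f$ being non-increasing, $H_\theta$ is infinite on all of $(0,T]$.

Let $\delta=T/n$, with $n$ so large that $f(\delta)>0$, and put $t_k=k\delta$. We discretize the earlier of the two times in the action:
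\begin{equation}\label{Sn.eq}
S_n=\sum_{k=1}^n\sum_{j=0}^{k-1}\delta f(t_k-t_j)\int_{t_{k-1}}^{t_k}\frac{dt}{|X_t-X_{t_j}|^\theta}.
\end{equation}
Define
\[
F_k=\delta\sum_{i=1}^kf(t_i)\leq F(t_k),\qquad\pi_k(j)=\frac{\delta f(t_k-t_j)}{F_k}\quad(0\leq j<k).
\]
Each $\pi_k$ is a probability distribution. As $k$ increases, the numerator of $\pi_k(j)$ does not increase and the denominator does not decrease, so the Restart Lemma applies. Let $J=(J_1,\dots,J_n)$ be the sequence it provides, on a separate probability space with expectation $\mathbf{E}$. Then
\begin{equation}\label{average.eq}
S_n=\mathbf{E}\left[S^J\right],\qquad\text{where}\quad S^J=\sum_{k=1}^nF_k\int_{t_{k-1}}^{t_k}\frac{dt}{|X_t-X_{t_{J_k}}|^\theta}.
\end{equation}

Fix $J$. Because $J_1=0$ and $J_{k+1}\in\{J_k,k\}$, the set of $k$ with $J_k=j$ is either empty or of the form $\{j+1,\dots,l\}$. The corresponding terms of $S^J$ add up to
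\[
\int_{t_j}^{t_l}\frac{g(t)}{|X_t-X_{t_j}|^\theta}\,dt,\qquad\text{where }g=F_k\text{ on }(t_{k-1},t_k].
\]
This is an action as in Theorem \ref{Theorem1} for the Brownian motion $u\mapsto X_{t_j+u}-X_{t_j}$, and it depends only on the increments of $X$ in $[t_j,t_l]$. The intervals $(t_j,t_l]$ partition $(0,T]$, so these actions are independent. Multiplying the bounds \eqref{centered.eq} for them gives
\[
E\left[\exp\left(S^J-\theta E[S^J]\right)\right]\leq\exp\left(A_\theta\int_0^Tg(t)^q\,dt\right)\leq\exp\left(A_\theta\,\delta\sum_{k=1}^nF(t_k)^q\right).
\]
The right side does not depend on $J$. By \eqref{average.eq} and Jensen's inequality,
\begin{equation}
E\left[\exp\left(S_n-\theta E[S_n]\right)\right]\leq\mathbf{E}\,E\left[\exp\left(S^J-\theta E[S^J]\right)\right]\leq\exp\left(A_\theta\,\delta\sum_{k=1}^nF(t_k)^q\right).
\end{equation}
In \eqref{Sn.eq} we have $f(t_k-t_j)\leq f(t-t_j)$, so \eqref{mean.eq} gives $\theta E[S_n]\leq B_\theta\,\delta\sum_{j=0}^{n-1}H_\theta(T-t_j)$. Altogether,
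\begin{equation}\label{riemann.eq}
\ln E\left[e^{S_n}\right]\leq\delta\sum_{k=1}^n\left(A_\theta F(t_k)^q+B_\theta H_\theta(t_k)\right).
\end{equation}

It remains to let $n\to\infty$. The right side of \eqref{riemann.eq} is a Riemann sum of a continuous function, and it tends to the right side of \eqref{bound2.eq}. For the left side, let $\underline{s}$ be $s$ rounded down, and $\overline{t}$ be $t$ rounded up, to a multiple of $\delta$. Then
\[
S_n\geq\int_0^T\!\!\!\int_0^t\frac{f(\overline{t}-\underline{s})}{|X_t-X_{\underline{s}}|^\theta}\,ds\,dt.
\]
The path is continuous, and the monotone function $f$ is continuous almost everywhere. Fatou's lemma therefore gives $\mathcal{A}_T\leq\liminf S_n$, and then $E[e^{\mathcal{A}_T}]\leq\liminf E[e^{S_n}]$. This proves \eqref{bound2.eq}.

The bound \eqref{bound2b.eq} follows from the case $\theta=1$ by the Comparison Lemma, with $Z=X_t-X_s$ and $d\mu=f(t-s)\,ds\,dt$ on $\{0\leq s\leq t\leq T\}$, a measure of mass $\int_0^TF(t)\,dt$. \qed

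\subsubsection{Proof of Theorem \ref{Theorem3}}

Here we follow \cite{BT, FLST}. Assume $0<a<\infty$, the other cases being trivial, and let $\nu$ be the probability measure on $[0,T]$ proportional to $f(u)\,du$. Substituting $u=t-s$ and enlarging the range of $s$ to $[0,T]$, we have
\[
\mathcal{A}_T\leq\int_0^T\left(\int_0^T\frac{a\,ds}{|W^u_s|^\theta}\right)\nu(du),\qquad W^u_s=\frac{X_{u+s}-Y_s}{\sqrt2}.
\]
Given $X_u$, the process $W^u$ is a standard Brownian motion starting at $(X_u-y)/\sqrt2$. Jensen's inequality and the maximality in Theorem \ref{Theorem1} yield
\[
E^{x,y}\left[e^{\mathcal{A}_T}\right]\leq E\left[\exp\left(\int_0^T\frac{a\,ds}{|X_s|^\theta}\right)\right].
\]
For the constant coupling $a$, the bounds \eqref{bound1.eq} and \eqref{bound1b.eq} are the two lines of \eqref{bound3.eq}. \qed

\subsection{Remarks on the martingale approach}

In \cite{BT}, the singularity is confronted separately for the single and the double integral. In each case one must check that the action is in $L^2$, justify the Clark-Ocone formula for a singular integrand, and estimate the conditioned Malliavin derivative through a heat kernel convolution. The martingale estimate then produces an inequality with $E[e^{\mathcal{A}_T}]$ on both sides, so a preliminary iteration in $\theta$ is needed to show that this expectation is finite. None of these steps occurs above. The singularity is handled once, in the Hardy Lemma, and the term absorbed there is the Gaussian integral of $|x|^{-\theta}$ against a bounded function.

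The reduction \eqref{average.eq} also explains why Theorems \ref{Theorem1} and \ref{Theorem2} have the same coefficients, with the total coupling to the past, $F(t)$, in the role of the charge. Note that the coupling $g$ on each interval is non-decreasing, so the proof uses the fact that Theorem \ref{Theorem1} holds without $f_*$. The envelope remains in Theorem \ref{Theorem2}, where monotonicity provides the hypothesis of the Restart Lemma.

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\section*{Appendix}
\subsection{Maximality at $x=0$}

Let $0<\theta<2$, and let $\mathcal{A}_T$ be the action of Theorem \ref{Theorem1}. As in \cite{BT}, expand the exponential in its power series and insert
\[
|z|^{-\theta}=\frac{1}{\Gamma(\theta/2)}\int_0^\infty\lambda^{\theta/2-1}e^{-\lambda|z|^2}\,d\lambda.
\]
By Tonelli's theorem, $E^x[e^{\mathcal{A}_T}]$ is a superposition, with non-negative weights independent of $x$, of functions
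\[
G(x)=E\Big[\prod_{j=1}^ne^{-\lambda_j|x+X_{s_j}|^2}\Big].
\]
Write $e^{-\lambda_j|z|^2}=\mathbf{E}[e^{i\xi_j\cdot z}]$, where the $\xi_j$ are independent centered Gaussian vectors with covariance $2\lambda_jI$. Taking the Brownian expectation first, we get
\[
G(x)=\mathbf{E}\Big[\exp\Big(ix\cdot\sum_j\xi_j\Big)\exp\Big(-\frac12\sum_{j,k}\min(s_j,s_k)\,\xi_j\cdot\xi_k\Big)\Big].
\]
The first factor has modulus one and the second is positive, so $G(x)\leq G(0)$. Hence $E^x[e^{\mathcal{A}_T}]\leq E[e^{\mathcal{A}_T}]$. \qed

\begin{thebibliography}{99}

\bibitem{B} G.A. Bley, A lower bound on the renormalized Nelson model, arXiv:1609.08590 (2016)

\bibitem{BT} G.A. Bley, L.E. Thomas, Estimates on functional integrals of quantum mechanics and non-relativistic quantum field theory, Commun. Math. Phys. {\bf 350}, 79--103 (2017); arXiv:1512.00356

\bibitem{CGRT} A. Canale, F. Gregorio, A. Rhandi, C. Tacelli, Weighted Hardy's inequalities and Kolmogorov-type operators, arXiv:1703.10567 (2017)

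\bibitem{C} M.T. Chao, A general purpose unequal probability sampling plan, Biometrika {\bf 69}, 653--656 (1982)

\bibitem{EM} A. Eberle, C. Marinelli, $L^p$ estimates for Feynman-Kac propagators with time-dependent reference measures, arXiv:0905.4411 (2009)

\bibitem{RF} R.P. Feynman, Slow electrons in a polar crystal, Phys. Rev. {\bf 97}, 660--665 (1955)

\bibitem{FLST} R.L. Frank, E.H. Lieb, R. Seiringer, L.E. Thomas, Stability and absence of binding for multi-polaron systems, Publ. Math. IH\'ES {\bf 113}, 39--67 (2011)

\bibitem{GGW} F. Gao, A. Guillin, L. Wu, Bernstein type's concentration inequalities for symmetric Markov processes, arXiv:1002.2163 (2010)

\bibitem{GHL} M. Gubinelli, F. Hiroshima, J. L\H{o}rinczi, Ultraviolet renormalization of the Nelson Hamiltonian through functional integration, J. Funct. Anal. {\bf 267}, 3125--3153 (2014)

\bibitem{GLWY} A. Guillin, C. L\'eonard, L. Wu, N. Yao, Transportation-information inequalities for Markov processes, arXiv:0706.4193 (2007)

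\bibitem{H} W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. {\bf 58}, 13--30 (1963)

\bibitem{KL} C. Kipnis, C. Landim, {\it Scaling Limits of Interacting Particle Systems}, Springer, Berlin (1999)

\bibitem{LY} E.H. Lieb, K. Yamazaki, Ground-state energy and effective mass of the polaron, Phys. Rev. {\bf 111}, 728--733 (1958)

\bibitem{MM} O. Matte, J.S. M{\o}ller, Feynman-Kac formulas for the ultra-violet renormalized Nelson model, arXiv:1701.02600 (2017)

\bibitem{N1} E. Nelson, Schr\"odinger particles interacting with a quantized scalar field, in {\it Analysis in Function Space}, W.T. Martin and I. Segal, eds., MIT Press, Cambridge, Mass. (1964)

\bibitem{W} L. Wu, A deviation inequality for non-reversible Markov processes, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 36}, 435--445 (2000)

\end{thebibliography}
\end{document}
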